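# The dual of a one-dimensional stochastic flow without Yamada–Watanabe or Osgood conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a non-crossing flow of solutions of a one-dimensional SDE driven by white noise, with diffusion rate $a=\|\sigma\|^2$ and drift $b$. Yu identified the equation of the inverse flow when $\sigma$ satisfies the Yamada–Watanabe condition, $a$ is $C^1$, and both $b$ and $\frac12a'-b$ satisfy Osgood's condition. We show that the inverse flow has locally bounded Itô characteristics if and only if $a$ is locally Lipschitz, and that it then solves the same equation from every starting point. No uniqueness is assumed. The rate $a$ may vanish, and off its zero set $\sigma$ and $b$ may be discontinuous. If $a'$ is continuous at the zeros of $a$, pathwise uniqueness passes from the forward equation to the dual equation outside a countable set of initial values, and the two generalized inverses are the extremal solutions.

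## 1. Introduction

### 1.1 Setting

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H$, with time set $\mathbb R$. Space-time white noise is the case $H=L^2(\mathbb R)$. Let $\sigma:\mathbb R^2\to H$ and $b:\mathbb R^2\to\mathbb R$ be Borel. Put
$$a(t,x)=\|\sigma(t,x)\|^2,\qquad a'=\partial_xa,\qquad \hat b=\tfrac12a'-b .$$
The forward and dual equations are
$$X_t=x+\int_s^t\langle\sigma(r,X_r),dW_r\rangle+\int_s^tb(r,X_r)\,dr,\qquad t\ge s,\tag{1}$$
$$Y_s=y-\int_s^T\langle\sigma(r,Y_r),\overleftarrow{d}W_r\rangle+\int_s^T\hat b(r,Y_r)\,dr,\qquad s\le T.\tag{2}$$
Here $\overleftarrow dW$ denotes the backward Itô integral, so (2) is an ordinary SDE in reversed time. Solutions are continuous and do not explode.

Let $(\mathcal F_{s,t})_{s\le t}$ be σ-fields that contain the null sets and increase with the interval $[s,t]$. Assume that $\mathcal F_{r,s}$ and $\mathcal F_{s,t}$ are independent, and that the increments of $W$ in $[s,t]$ are $\mathcal F_{s,t}$-measurable. A **flow** for (1) is a family of $\mathcal F_{s,t}$-measurable real random variables $X_{s,t}(x)$ with two properties.

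* **(F1)** For each $(s,x)$, the *line* $X_{s,\cdot}(x)$ almost surely solves (1).
* **(F2)** Almost surely, $X_{s,s}(x)=x$ for all $(s,x)$, and any two lines satisfy $\ell_t<\ell'_t\Rightarrow\ell_{t'}\le\ell'_{t'}$ for all $t'\ge t$.

The flow is *right-continuous* if almost surely all the maps $X_{s,t}$ are. Backward flows are defined by reversing time. This is the definition in [Yu], without the requirements of uniqueness, right-continuity and measurability with respect to $W$. The **duals** of $X$ are
$$Y^+_{t,s}(y)=\inf\{x:X_{s,t}(x)>y\},\qquad Y^-_{t,s}(y)=\inf\{x:X_{s,t}(x)\ge y\}.$$

### 1.2 Previous results

For smooth coefficients, Kunita [Ku, Theorem 4.2.10] showed that the inverse flow solves (2). Yamazaki [Ya] treats Lipschitz coefficients in $\mathbb R^d$, under a regularity assumption on the correction term. Akahori–Watanabe and Warren–Watanabe identified the duals of absorbed flows on a half-line, with coefficients that are $C^2$ and nondegenerate in the interior; see [ATY, Section 2]. The laws of the duals of certain coalescing flows are described in [TW, Ri].

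To my knowledge, the best general result for degenerate non-Lipschitz coefficients is [Yu, Theorem 1.4]. It states that $Y^+$ is a backward flow of unique strong solutions of (2), under the following hypotheses:

* continuity in time, and linear growth of $b$ and $a'$;
* the Yamada–Watanabe condition on $\sigma$;
* $a(t,\cdot)\in C^1$;
* Osgood conditions on both $b$ and $\hat b$.

The proof uses pathwise uniqueness of both (1) and (2) to pass to the limit from Kunita's theorem.

### 1.3 New results

Our standing assumption involves no modulus of continuity and no regularity in time.

**(A)** On bounded time intervals, $\|\sigma(t,x)\|+|b(t,x)|\le C(1+|x|)$. For each $t$, the function $a(t,\cdot)$ is continuous, and $b(t,\cdot)$ is continuous at each zero of $a(t,\cdot)$.

The main condition concerns $a$ alone.

**(L)** For each $R$ there is $L$ such that $a(t,\cdot)$ is $L$-Lipschitz on $[-R,R]$ for a.e. $t\in[-R,R]$.

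Under (L), $a'$ denotes any locally bounded Borel version of the weak derivative **that vanishes on $\{a=0\}$**. Such versions exist, because the derivative vanishes a.e. on that set. Setting the coefficients to zero on a null set of times, we may assume that (L) and the identity $a'=\partial_xa$ hold for every $t$.

**Theorem 1.** *Assume (A), and let $X$ be any flow for (1). The following are equivalent.*

1. *Condition (L) holds.*
2. *There is a locally bounded function $K$ on $\mathbb R^2$ such that each $Y=Y^+_{T,\cdot}(y)$ is, in reversed time, an Itô process whose drift and quadratic variation rate are bounded by $K(s,Y_s)$.*

*In that case $Y^+$ and $Y^-$ are backward flows for (2). In particular, both solve (2) from every $(T,y)$. The flow $Y^+$ is right-continuous, and its right-continuous dual is $X_{s,t}(x+)$.*

For uniqueness we use one more condition. It holds, for example, if $a(t,\cdot)\in C^1$ or if $a>0$.

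**(Z)** For each $t$, the function $a'(t,\cdot)$ is continuous at each zero of $a(t,\cdot)$.

**Theorem 2.** *Assume (A), (L) and (Z). Suppose that pathwise uniqueness holds for (1) from a dense set of points $(s,x)\in\mathbb R^2$.*

*(a) For every $T$, pathwise uniqueness holds for (2) from $(T,y)$ for all but countably many $y$.*

*Let moreover $X$ be a flow for (1).*

*(b) For every $(T,y)$, the processes $Y^\pm_{T,\cdot}(y)$ are strong solutions of (2), and every solution with the same starting point and noise lies between them. Pathwise uniqueness from $(T,y)$ holds if and only if, almost surely, no map $X_{s,T}$ sends a nondegenerate interval to $y$.*

*(c) $Y^+$ is the only right-continuous backward flow for (2).*

If $\hat b$ has linear growth, the roles of (1) and (2) can be exchanged in (a). Pathwise uniqueness from a dense set is then equivalent for the two equations.

Flows exist under much weaker conditions than those of [Yu].

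**Proposition 3.** *Assume (A) and uniqueness in law for (1). Suppose that for each $(s,x)$ there is an $(\mathcal F_{s,t})_{t\geq s}$-adapted solution $\xi^{s,x}$, and that any two of these almost surely coincide after they meet. Then there is a right-continuous flow with $X_{s,\cdot}(x)=\xi^{s,x}$ a.s. for each $(s,x)$. In particular, under (A) such a flow exists whenever pathwise uniqueness holds for (1) from every point.*

Yu's hypotheses imply (A), (L), (Z) and pathwise uniqueness for both equations. Thus Theorem 1 contains [Yu, Theorem 1.4]. It removes the Yamada–Watanabe condition, both Osgood conditions, continuity in time and the growth bound on $a'$, and it replaces $C^1$ by a necessary and sufficient condition. Section 7 shows that neither (Z) nor the exceptional set can be dropped from Theorem 2.

**Methods.** The two main steps, Propositions 9 and 10, are analogues for monotone functions of the equivalence between viscosity and distributional solutions. Ishii [Is] proved such an equivalence for much smoother coefficients. For non-monotone solutions it can fail even with $a=0$ and $b$ continuous [LS]. We use sup-convolution as in [Is], with a penalty in the spirit of Yamada and Watanabe, and a commutator argument in the spirit of [DL]. Testing against Wiener exponentials is a known device; see [Ma]. The idea of obtaining pathwise uniqueness from a dual flow is due to Akahori and Watanabe; see [ATY].

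## 2. Three lemmas on diffusions

Assume (A) from now on. An *$(a,b)$-diffusion* is a continuous semimartingale $X$ with drift $b(t,X_t)\,dt$ and quadratic variation $a(t,X_t)\,dt$. We use four standard facts.

* On an extended probability space, an $(a,b)$-diffusion solves (1) for some $W$. It also solves $dX=b\,dt+\sqrt a\,dB$ for some Brownian motion $B$.
* Such diffusions exist when the coefficients are Borel, continuous in $x$, and satisfy the growth bound in (A) ([SV, Theorem 6.1.7] and truncation).
* Weak existence and pathwise uniqueness from a given point imply that every solution from that point is the same adapted functional of its noise (Yamada–Watanabe; see [Kur]).
* Uniformly for bounded times and starting points,
$$E\sup_{t\le t'\le t+h}|X_{t'}-X_t|^4\le Ch^2.\tag{3}$$

The first lemma is a weak form of Krylov's estimate [Kr, Chapter 2].

**Lemma 4.** *Let $Z$ be an Itô process on $[s,s+h]$ with deterministic initial value, drift $\beta_t$ and quadratic variation rate $\alpha_t$, where $\alpha,|\beta|\le K$. For Borel $f\ge0$,*
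$$E\int_s^{s+h}\alpha_tf(t,Z_t)\,dt\le C_K(\sqrt h+h)^{1/2}\|f\|_{L^2([s,s+h]\times\mathbb R)}.$$

*Proof.* Let $\eta$ be an even mollifier and $(\tilde Z,\tilde\alpha)$ an independent copy of $(Z,\alpha)$. The function $|\cdot|*\eta*\eta$ is 1-Lipschitz, with second derivative $2\eta*\eta$. Itô's formula for this function of $Z-\tilde Z$ gives
$$E\int_s^{s+h}(\alpha_t+\tilde\alpha_t)(\eta*\eta)(Z_t-\tilde Z_t)\,dt\le C_K(\sqrt h+h).$$
Put $m_t(dx)=E[\alpha_t;Z_t\in dx]$. Then $\int(m_t*\eta)^2dx=E[\alpha_t\tilde\alpha_t(\eta*\eta)(Z_t-\tilde Z_t)]$. Letting $\eta\to\delta_0$ shows that $dt\,m_t(dx)$ has a density whose squared $L^2$ norm is at most $C_K(\sqrt h+h)$. ∎

Let $b^*(s,\cdot)$ be the upper semicontinuous envelope of $b(s,\cdot)$.

**Lemma 5.** *There are Borel null sets $\mathcal N_0\subset\mathbb R$ and $\mathcal N_1\subset\{a>0\}\subset\mathbb R^2$ with the following property. Let $s\notin\mathcal N_0$ and $z\in\mathbb R$, and let $X^h$ be $(a,b)$-diffusions from $(s,z_h)$ with $|z_h-z|\le h$. Then, as $h\downarrow0$,*
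$$\frac1hE\int_s^{s+h}|g(t,X^h_t)-g(s,z)|\,dt\to0\tag{4}$$
*for $g=a$, and also for $g=b$ if $(s,z)\notin\mathcal N_1$. In all cases, $\limsup\frac1hE\int_s^{s+h}b(t,X^h_t)\,dt\le b^*(s,z)$.*

*Proof.* Let $g\in\{a,b\}$ and let $J$ be a bounded open interval with rational endpoints. The functions $t\mapsto\sup_Jg(t,\cdot)$ and $t\mapsto\inf_Jg(t,\cdot)$ are locally bounded. They are Lebesgue measurable by the projection theorem. Choose $\mathcal N_0$ so that every $s\notin\mathcal N_0$ is a Lebesgue point of all of them.

If $z\in J$, the event $\{X^h_t\notin J\}$ contributes $o(1)$ to the averages, by (3). Shrinking $J$ to $z$ proves the last assertion. It also proves (4) whenever $g(s,\cdot)$ is continuous at $z$.

It remains to treat $g=b$ when $a(s,z)>0$. Put $Q_h=[s,s+h]\times[z-R\sqrt h,z+R\sqrt h]$ with $R\ge2$. By Lebesgue's differentiation theorem for the parabolic metric, outside a null set $\mathcal N_1$ we have $\|b-b(s,z)\|_{L^2(Q_h)}=o(h^{3/4})$ for every $R$.

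Write $\Delta_t=|b(t,X_t^h)-b(s,z)|$. Until $(t,X^h_t)$ leaves $Q_h$,
$$a(s,z)\Delta_t\le a(t,X^h_t)\Delta_t+C|a(t,X^h_t)-a(s,z)|.$$
By Lemma 4 for the stopped process, and by (4) for $a$, these times contribute $o(1)$. The remaining times contribute at most $C/R$, by (3) and Cauchy–Schwarz. Let $R\to\infty$. ∎

For Borel functions that are locally bounded uniformly in $n$, write $g_n\rightsquigarrow g$ if $g_n\to g$ a.e. and
$$g_n(t,x_n)\to g(t,x)\quad\text{whenever }x_n\to x\text{ and }a(t,x)=0.$$

**Lemma 6.** *Let $\beta_n\rightsquigarrow b$ with a common linear growth bound. Let $X^n$ be $(a,\beta_n)$-diffusions from $(s,x_n)$, where $x_n\to x$. Their laws are tight. Suppose that a subsequence is realized so that $X^n\to X$ locally uniformly a.s. Then $X$ is an $(a,b)$-diffusion. Moreover, if $g_n\rightsquigarrow g$, then $g_n(t,X^n_t)\to g(t,X_t)$ in $dt\otimes P$-measure on bounded time intervals.*

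*Proof.* Tightness follows from (3). On $\{a(t,X_t)=0\}$, the last assertion holds by the definition of $\rightsquigarrow$.

Fix $Q=[s,T]\times[-R,R]$. Let $\Omega_n=\{\sup_{[s,T]}|X^n|<R\}$, and define $\Omega_\infty$ likewise for $X$. Lemma 4 gives, for $f\ge0$,
$$E\Big[1_{\Omega_n}\int_s^T(af)(t,X^n_t)\,dt\Big]\le C\|f\|_{L^2(Q)}.$$
By Fatou's lemma the same bound holds for $X$ when $f$ is continuous, and hence for all Borel $f\ge0$. Put $\alpha^n_t=\min(a(t,X^n_t),a(t,X_t))$. For any continuous $\tilde g$, the triangle inequality gives
$$\limsup_nE\Big[1_{\Omega_n\cap\Omega_\infty}\int_s^T\alpha^n_t\,|g_n(t,X^n_t)-g(t,X_t)|\,dt\Big]\le2C\|g-\tilde g\|_{L^2(Q)}.$$
The right side can be made arbitrarily small, $R$ is arbitrary, and $\alpha^n_t\to a(t,X_t)$. This proves convergence in measure on $\{a(t,X_t)>0\}$. Taking $g_n=\beta_n$ allows us to pass to the limit in the martingale problem. ∎

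Spatial mollifications of $b$ satisfy $\beta_n\rightsquigarrow b$. Hence (1) has weak solutions under (A).

## 3. The geometry of flows

The arguments in this section follow the usual skeleton construction [TW, Ri, Yu]. A *skeleton* is a family consisting of one solution of (1) from each dyadic point of $\mathbb R^2$.

**Lemma 7.** *Almost surely, for every $s$, the values at time $s$ of the skeleton lines started before $s$ are dense in $\mathbb R$.*

*Proof.* Fix a dyadic $q$, an integer $m$ and $\varepsilon>0$. Consider the lines from $(j2^{-n},q)$ with $|j|\le m2^n$. By (3), the probability that one of them moves by more than $\varepsilon$ within time $2^{-n}$ is $O(2^{-n})$. Let $n\to\infty$, and intersect over countably many $(q,m,\varepsilon)$. ∎

Let $X$ be a right-continuous flow, and let $\mathcal S$ be a family of its lines that is dense at every time in this sense. Then
$$X_{s,t}(x)=\inf\{\ell_t:\ \ell\in\mathcal S\text{ started before }s,\ \ell_s>x\}.\tag{5}$$
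Indeed, by (F2), $x<\ell_s<x'$ implies $X_{s,t}(x)\le\ell_t\le X_{s,t}(x')$, and we can let $x'\downarrow x$.

We also use the following *switching argument*. If pathwise uniqueness holds from the starting point of a solution, then this solution coincides with any other solution after they first meet. Otherwise, switching at the meeting time would produce a second solution from the same point.

**Proof of Proposition 3.** Define $X$ by (5), using the skeleton taken from $\xi$. By Lemma 7, $X$ is finite and $X_{s,s}(x)=x$. Right-continuity is immediate from (5).

Suppose $X_{s_1,t}(x_1)<X_{s_2,t}(x_2)$. Then some line in the first infimum is, at time $t$, strictly below every line in the second. Skeleton lines do not cross, so (F2) follows.

For fixed $(s,x)$, almost surely $\xi^{s,x}\le X_{s,\cdot}(x)\le\xi^{s,x+1/n}$. The pairs $(\xi^{s,x},\xi^{s,x+1/n})$ are tight. In any limit the two coordinates are ordered, and by Lemma 6 they have the same law, so they are equal. Thus $X_{s,\cdot}(x)=\xi^{s,x}$ a.s.

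The last assertion follows from weak existence, the Yamada–Watanabe theorem and the switching argument. ∎

Now let $X$ be any flow, and fix $Y=Y^+_{T,\cdot}(y)$. Call a line $\ell$ of $X$, started by time $T$, *upper* if $\ell_T>y$ and *lower* otherwise. For $Y^-$, use $\ell_T\ge y$ instead.

**Lemma 8.** *Almost surely, the following holds for all $(T,y)$ and both signs. Upper lines satisfy $\ell_s\ge Y_s$ and lower lines satisfy $\ell_s\le Y_s$, at all $s\le T$ where they are defined. The path $Y$ is finite and continuous. The families $Y^\pm$ satisfy the backward form of (F2).*

*Proof.* If $\ell_s<x<Y_s$, the line from $(s,x)$ is lower, so $\ell$ is lower by (F2). Likewise, $\ell_s>Y_s$ forces $\ell$ to be upper. This is the first assertion.

On a bounded time interval, $e^{-Ct}(1+X_t^2)^{-1}$ is a supermartingale for every solution $X$ of (1), if $C$ is large. The maximal inequality and monotonicity show that almost surely $X_{r,t}(\pm n)\to\pm\infty$ as $n\to\infty$, locally uniformly in $t$, for each integer $r$. So there are upper and lower lines started arbitrarily early, and $Y$ is finite.

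Given $s$, Lemma 7 provides continuous lines, started before $s$, that pass just above and just below $Y_s$. They are upper and lower respectively, so they enclose $Y$ near $s$. Hence $Y$ is continuous.

Finally, suppose that two dual lines satisfy $Y^2_r<x<Y^1_r$. The line from $(r,x)$ is upper for $Y^2$ and lower for $Y^1$. Thus $Y^2_s\le Y^1_s$ at all later times $s$ where both are defined. This is the contrapositive of the backward non-crossing property. ∎

The variables $Y^\pm_{t,s}(y)$ are $\mathcal F_{s,t}$-measurable, since the infima may be taken over rational $x$. By the elementary properties of generalized inverses, $Y^+$ is right-continuous in $y$, $Y^-$ is left-continuous in $y$, and $\inf\{y:Y^+_{t,s}(y)>x\}=X_{s,t}(x+)$.

## 4. From duality to the Fokker–Planck equation

**Proposition 9.** *Assume (A) and (L). Let $I$ be a compact interval and $(\mu_s)_{s\in I}$ a weakly continuous family of probability measures. Suppose that for all $s<t$ in $I$ and all $x$, there is an $(a,b)$-diffusion $X$ from $(s,x)$ with*
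$$\mu_s(-\infty,x)\le E\,\mu_t(-\infty,X_t],\qquad \mu_s(x,\infty)\le E\,\mu_t[X_t,\infty).\tag{6}$$
*Then, for $f\in C_c^\infty(\mathbb R)$ and $s\le t$ in $I$,*
$$\int f\,d\mu_s-\int f\,d\mu_t=\int_s^t\!\!\int\big(\tfrac12a(r,\cdot)f''+\hat b(r,\cdot)f'\big)\,d\mu_r\,dr.$$

The difficulty is that $\mu_s$ may be singular while $a'$ and $b$ are discontinuous.

*Proof.* Put $u(s,x)=\mu_s(-\infty,x]$ and $\mu=ds\,\mu_s(dx)$. It suffices to prove
$$-\partial_su\le\tfrac12\partial_x(a\mu)-\hat b\mu\tag{7}$$
in distributions on $I^\circ\times\mathbb R$. Indeed, the hypotheses are invariant under the reflection $x\mapsto-x$, and (7) for the reflected data is the opposite inequality. Testing the resulting equality against $f'(x)$ times a function of $s$ gives the claim.

**Step 1: regularization.** Fix $\gamma\in(0,1)$, and let $\varepsilon$ tend to zero along a sequence. Let $\Psi$ be the even function with $\Psi(0)=0$ and
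$$\Psi'(\rho)=(1+\rho/\varepsilon)^\gamma-1\qquad(\rho\ge0).$$
Then $0<\Psi''\le\gamma/\varepsilon$, and $\Psi''$ is Lipschitz. For $\rho,\theta\ge0$,
$$\gamma\Psi'(\rho)\le\rho\Psi''(\rho)\le\gamma(1+\Psi'(\rho)),\qquad\Psi'(\theta\rho)\le\theta^\gamma(1+\Psi'(\rho)).\tag{8}$$
Since $u(s,\cdot)$ is upper semicontinuous, we may define
$$v(s,x)=\max_z\,[u(s,z)-\Psi(z-x)].$$
Let $z=z(s,x)$ be the largest maximizer, and put
$$\rho=z-x,\qquad p=\Psi'(\rho).$$
We record the usual properties of a sup-convolution.

* Since $u$ is nondecreasing with values in $[0,1]$, we have $0\le\rho\le\rho_\varepsilon$, where $\Psi(\rho_\varepsilon)=1$. Here $\rho_\varepsilon\to0$.
* The map $x\mapsto z$ is nondecreasing, because $\Psi$ is strictly convex.
* The function $v+\gamma x^2/(2\varepsilon)$ is convex in $x$, and $p$ is the right derivative of $v$. Thus $p+\gamma x/\varepsilon$ is nondecreasing.
* The supremum may be taken over rational $z$, so $v$, $p$ and $z$ are Borel.
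* We have $u(s,x)\le v(s,x)\le u(s,x+\rho_\varepsilon)$. Hence $v\to u$, and the probability measures $p(s,x)\,dx$ converge weakly to $\mu_s$.

Below, $p_x$ and $z_x$ denote pointwise derivatives, which exist a.e. They satisfy $p_x=\Psi''(\rho)(z_x-1)$.

**Step 2: a pointwise inequality.** Fix $(s,x)$, a constant $c\ge0$, and a small $h>0$. Take $X$ from (6), started at $(s,z+h^2)$, with $t=s+h$. Write $dX=b\,dt+\sqrt a\,dB$, and put $\tilde X_t=x+\sqrt c\,(B_t-B_s)$. Then
$$v(s,x)+\Psi(\rho)=u(s,z)\le E\,u(s+h,X_{s+h})\le E\,v(s+h,\tilde X_{s+h})+E\,\Psi(X_{s+h}-\tilde X_{s+h}).$$
Let $D_h(s,x)=h^{-1}[v(s,x)-Ev(s+h,\tilde X_{s+h})]$. This is a Borel function that does not depend on the choice of $X$. By Itô's formula,
$$D_h\le O(h)+\frac1hE\int_s^{s+h}\Big[\Psi'(X_t-\tilde X_t)b(t,X_t)+\tfrac12\Psi''(X_t-\tilde X_t)\big(\sqrt{a(t,X_t)}-\sqrt c\big)^2\Big]dt.$$
In particular, $D_h$ is locally bounded above, uniformly in $h$.

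Define $\bar b=b^*$ on $\mathcal N_1$ and $\bar b=b$ elsewhere. For a.e. $s$, the function $\bar b(s,\cdot)$ is Borel and equals $b(s,\cdot)$ a.e. At each zero of $a(s,\cdot)$, it is continuous and equals $b(s,\cdot)$.

Since $p\ge0$ and $\Psi',\Psi''$ are Lipschitz, Lemma 5 shows that for $s\notin\mathcal N_0$ and all $x$,
$$\Lambda_c:=\limsup_nD_{1/n}\le\bar b(s,z)p+\tfrac12\Psi''(\rho)\big(\sqrt{a(s,z)}-\sqrt c\big)^2.$$
Also $D_h\to-\partial_sv-\frac c2\partial_x^2v$ in distributions. Fatou's lemma therefore gives
$$-\partial_sv-\tfrac c2\partial_x^2v\le\Lambda_c .$$

With $c=0$, this shows that $-\partial_sv$ is a Radon measure with nonpositive singular part. Let $g$ be the density of its absolutely continuous part, so that $-\partial_sv\le g$. The distribution $\partial_x^2v$ is also a Radon measure, and its absolutely continuous part has density $p_x$. Compare absolutely continuous parts for rational $c$, and use continuity in $c$. For a.e. $(s,x)$ we obtain, **simultaneously for all $c\ge0$**,
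$$g\le\tfrac c2\,p_x+\tfrac12\Psi''(\rho)\big(\sqrt{a(s,z)}-\sqrt c\big)^2+\bar b(s,z)\,p.\tag{9}$$
We may now let $c$ depend on $(s,x)$.

**Step 3: $\mu_s$ is absolutely continuous on $\{a(s,\cdot)>0\}$ for a.e. $s$.** Work on a bounded set, and take $c=a(s,x)$ in (9). Then $(\sqrt{a(s,z)}-\sqrt c)^2\le L\rho$. The singular part of $\partial_xp$ is nonnegative, so $ap_x\le\partial_x(ap)+Lp$. With (8), this gives
$$-\partial_sv\le\tfrac12\partial_x(ap)+C(1+p).$$
Let $\varepsilon\to0$. The distribution $\nu=-\partial_su-\frac12\partial_x(a\mu)$ is locally bounded above by a Radon measure, so it is itself a Radon measure.

Let a subscript $\delta$ denote mollification in both variables, and let $\chi\ge0$ be a test function. Multiply the mollified equation by $2\chi u_\delta$ and integrate. Since $\partial_xu_\delta=\mu_\delta$,
$$\iint\chi\,(a\mu)_\delta\,\mu_\delta=\iint\big[-u_\delta^2\,\partial_s\chi-u_\delta(a\mu)_\delta\,\partial_x\chi+2\chi u_\delta\nu_\delta\big]\le C.$$
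On the support of $\chi$ we have $(a\mu)_\delta\le C\mu_\delta$. Thus $a\mu\in L^2_{\rm loc}$, which proves the claim.

**Step 4: strong convergence where $a>0$.** Fix $s$ outside all the null sets above, and drop it from the notation. Put
$$U=\{a>0\},\qquad G=\{x:[x,z(x)]\subset U\}.$$
We claim that, as $\varepsilon\to0$,
$$p1_G\to u'1_U\ \text{ a.e. and in }L^1(\mathbb R),\qquad p1_{G^c}\,dx\to\mu_s|_{U^c}\ \text{ weakly}.\tag{10}$$

Write $\Psi(\varepsilon w)=\varepsilon\Phi(w)$. The function $\Phi$ is independent of $\varepsilon$, strictly convex and superlinear. Let $u$ be differentiable at $x$. The inequality $\Psi(\rho)\le u(x+\rho)-u(x)$ shows that $\rho/\varepsilon$ stays bounded. Every limit point of $\rho/\varepsilon$ maximizes $w\mapsto u'(x)w-\Phi(w)$, so $p=\Phi'(\rho/\varepsilon)\to u'(x)$. Since each $x\in U$ eventually lies in $G$, this proves the a.e. convergence.

Let $J$ be a component of $U$. Since $z$ is nondecreasing, $G\cap J$ is an interval. For $x_1<x_2$ in this interval,
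$$v(x_2)-v(x_1)\le u(z(x_2))-u(x_1)\le\mu_s(J).$$
Summing over $J$ and using Step 3 gives $\int_Gp\le\mu_s(U)=\int_Uu'$. The lemmas of Fatou and Scheffé now give convergence in $L^1$. The weak convergence in (10) follows by subtraction.

**Step 5: the choice of $c$.** Let $\phi\ge0$ be a test function on $I^\circ\times\mathbb R$. Let $L$ bound $|a'|$, $|b|$ and $|\bar b|$ within distance 1 of its support, and assume $\rho_\varepsilon\le1$. Fix $N\ge L$, and put
$$S=\{x\in G:z_x<\tfrac12\},\qquad c_0=(a(x)-N\rho)_+,\qquad c=c_0+\frac{8L}{\gamma}\rho\,1_S.$$
On $S$, (8) gives $\rho p_x\le-\frac12\rho\Psi''(\rho)\le-\frac12\gamma p$. Hence (9) yields $g\le T_1+T_2+T_3$, where
$$T_1=\tfrac12c_0p_x,\qquad T_2=\tfrac12\Psi''(\rho)\big(\sqrt{a(z)}-\sqrt c\big)^2,\qquad T_3=(\bar b(z)-2L1_S)\,p.$$
If $x\notin G$, then $a$ has a zero in $[x,z]$. On the support of $\phi$ we therefore have
$$a(x)\le L\rho,\qquad a(z)\le L\rho,\qquad c=0\qquad\text{on }G^c.\tag{11}$$
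In the next three estimates, $C$ depends only on $\phi$ and $L$.

*The term $T_1$.* For $\alpha,q\ge0$ define
$$\Gamma(\alpha,q)=\int_0^q\big(\alpha-N(\Psi')^{-1}(w)\big)_+\,dw.$$
This function is $C^1$ and nondecreasing in $q$. Along $(a(x),p(x))$ its partial derivatives are $\partial_q\Gamma=c_0$ and $\partial_\alpha\Gamma=\tilde p$, where $\tilde p=\min(p,\Psi'(a/N))$.

Recall that $a$ is locally Lipschitz and $p+\gamma x/\varepsilon$ is nondecreasing. So $x\mapsto\Gamma(a(x),p(x))$ is locally the sum of a nondecreasing function and a linear one. Its distributional derivative therefore dominates its pointwise derivative, and
$$\int\phi\,c_0p_x\,dx\le-\int\phi_x\,\Gamma(a,p)\,dx-\int\phi\,a'\tilde p\,dx.$$
Since $|\Gamma(a,p)-ap|\le N\rho_\varepsilon p$, the first integral on the right tends to $\int\phi_xa\,d\mu_s$. For each $x\in U$ we eventually have $\tilde p=p$, so (10) gives $\tilde p1_G\to u'1_U$ in $L^1$. On $G^c$, (8) and (11) give $\tilde p\le(L/N)^\gamma(1+p)$. Because $a'=0$ off $U$, we conclude that
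$$\limsup_{\varepsilon\to0}\int\phi T_1\,dx\le-\tfrac12\int(a\phi_x+a'\phi)\,d\mu_s+C(L/N)^\gamma.$$

*The term $T_2$.* On $G^c$, (8) and (11) give $T_2\le\frac12L\gamma(1+p)$. On $G$ we have $|c-a(z)|\le C_1\rho$, with $C_1=L+N+8L/\gamma$. Hence, on $G$,
$$T_2\le\tfrac12\gamma(1+p)\min\big(C_1,\ C_1^2\rho/a(z)\big).$$
The minimum tends to zero at each $x\in U$, and $(1+p)1_G$ is locally uniformly integrable by (10). Thus
$$\limsup_{\varepsilon\to0}\int\phi T_2\,dx\le C\gamma.$$

*The term $T_3$.* On $S$ we have $T_3\le b(x)p$. Since $z$ is nondecreasing and $z_x\ge\frac12$ a.e. on $G\setminus S$,
$$\int_{G\setminus S}f(z(x))\,dx\le2\int f\,dx\qquad\text{for all Borel }f\ge0.$$
Approximate $b$ in $L^1_{\rm loc}$ by continuous functions, and recall that $\bar b=b$ a.e. It follows that $\int_{G\setminus S}\phi\,|\bar b(z)-b(x)|\,dx\to0$. This integrand is bounded and $p1_G$ is uniformly integrable, so the same holds with the weight $p$. Hence
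$$\limsup_{\varepsilon\to0}\int_G\phi T_3\,dx\le\int_U\phi b\,d\mu_s.$$
By (10), the image of $\phi p1_{G^c}dx$ under $z$ converges weakly to $\phi\mu_s|_{U^c}$. At every point of $U^c$, the function $\bar b$ is continuous and equals $b$. Therefore $\int_{G^c}\phi T_3\,dx\to\int_{U^c}\phi b\,d\mu_s$.

Adding the three estimates gives, for a.e. $s$,
$$\limsup_{\varepsilon\to0}\int\phi g\,dx\le-\int\big(\tfrac12a\phi_x+\hat b\phi\big)\,d\mu_s+C\big(\gamma+(L/N)^\gamma\big).$$
Since $\int p\,dx=1$, the same bounds show that, for fixed $\gamma$ and $N$, the integral $\int\phi g\,dx$ is bounded above uniformly in $s$ and $\varepsilon$. Integrate in $s$, using Fatou's lemma, $-\partial_sv\le g$ and $v\to u$. Then let $N\to\infty$, and finally $\gamma\to0$. This proves (7). ∎

## 5. Proof of Theorem 1

**Condition (L) implies (2).** By Section 3, it remains to show that $Y=Y^\pm_{T,\cdot}(y)$ solves (2). This also gives assertion 2 of the theorem.

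Fix $t_0<T$ and $k\in H$, and define
$$dQ^k=\exp\big(\langle k,W_T-W_{t_0}\rangle-\tfrac12\|k\|^2(T-t_0)\big)\,dP.$$
The density factorizes at each $t\in[t_0,T]$, so $\mathcal F_{t_0,t}$ and $\mathcal F_{t,T}$ remain independent under $Q^k$. By Girsanov's theorem, the forward lines in $[t_0,T]$ are $(a,b^k)$-diffusions under $Q^k$, where $b^k=b+\langle\sigma,k\rangle$. This drift satisfies (A), because $|\langle\sigma,k\rangle|\le\|k\|\sqrt a$.

Let $t_1\in(t_0,T]$. Let $V\ge0$ be bounded and $\mathcal F_{t_1,T}$-measurable, with $E^{Q^k}V=1$. Put
$$\mu_s=E^{Q^k}[V;\,Y_s\in\cdot\,],\qquad s\in[t_0,t_1].$$
By Lemma 8, this family is weakly continuous, and for $s<t\le t_1$,
$$Y_s<x\ \Rightarrow\ Y_t\le X_{s,t}(x),\qquad Y_s>x\ \Rightarrow\ Y_t\ge X_{s,t}(x).$$
The pair $(V,Y_t)$ is independent of $X_{s,t}(x)$, so (6) holds.

Since $V$ and $t_1$ are arbitrary, Proposition 9 shows that under $Q^k$ the process $Y$ solves the backward martingale problem with coefficients $(a,\hat b-\langle\sigma,k\rangle)$, in the filtration $(\mathcal F_{s,T})_s$. Put
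$$M_s=Y_s-y-\int_s^T\hat b(r,Y_r)\,dr.$$
Taking $k=0$ shows that $M$ is a continuous backward local martingale under $P$, with $[M]_s=\int_s^Ta(r,Y_r)\,dr$. For general $k$, the process $M_s+\int_s^T\langle\sigma(r,Y_r),k\rangle\,dr$ is a backward local martingale under $Q^k$. Girsanov's theorem in reversed time therefore identifies the covariation:
$$\big[M,\langle k,W_T-W_\cdot\rangle\big]_s=-\int_s^T\langle\sigma(r,Y_r),k\rangle\,dr.$$
Let $J_s=\int_s^T\langle\sigma(r,Y_r),\overleftarrow dW_r\rangle$. Expanding in an orthonormal basis of $H$ gives $[M,J]=-[M]=-[J]$. Hence $[M+J]=0$, so $M=-J$. This is (2).

**Assertion 2 implies (L).** Let $f,g\in C_c^\infty(\mathbb R)$. We have $f(Y^+_{t,s}(y))=\int f'(x)1\{X_{s,t}(x)\le y\}\,dx$, and so
$$\int g'(y)f(Y^+_{t,s}(y))\,dy=-\int f'(x)g(X_{s,t}(x))\,dx.$$
Take expectations. (For joint measurability, replace $X_{s,t}(x)$ by $X_{s,t}(x+)$; the two agree a.s. for all but countably many $x$.) Subtracting the identity for $t=s$, and using assertion 2 and Itô's formula, we get
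$$\Big|\int f'(x)\big[Eg(X_{s,t}(x))-g(x)\big]dx\Big|\le C_f\,(t-s)\,\|g'\|_{L^1}$$
for $s,t$ in a bounded interval.

Choose $f'=1$ on $[-R,R]$, and let $g$ be supported in $(-R,R)$. Divide by $t-s$ and let $t\downarrow s$. By Lemma 5 and dominated convergence, for $s$ outside a null set that does not depend on $g$,
$$\Big|\int\big(\tfrac12a(s,x)g''(x)+b(s,x)g'(x)\big)dx\Big|\le C_f\|g'\|_{L^1}.$$
Thus $|\int a(s,x)\varphi'(x)\,dx|\le C\|\varphi\|_{L^1}$ for every $\varphi\in C_c^\infty(-R,R)$ of integral zero. Since $a$ is locally bounded, subtracting a multiple of a fixed bump function removes the restriction on the integral. So $a(s,\cdot)$ is Lipschitz on $(-R,R)$, with a constant that is locally bounded in $s$. ∎

## 6. Proof of Theorem 2

We first show that every solution of the dual martingale problem is in duality with the forward diffusion.

**Proposition 10.** *Assume (A), (L) and (Z). Let $Y$ be any backward $(a,\hat b)$-diffusion from $(T,y)$, and let $s<T$. Suppose that the $(a,b)$-diffusion $X$ from $(s,x_0)$ is unique in law on $[s,T]$, and that $P(X_T=y)=0$. Then*
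$$P(Y_s<x_0)+\tfrac12P(Y_s=x_0)=P(X_T>y).$$

*Proof.* We mollify with a heavy-tailed kernel. The commutator is then bounded pointwise in terms of the mollified density, and can be absorbed into the drift.

Let $P_\delta(z)=\delta/(\pi(\delta^2+z^2))$. Let $\chi$ be a smooth even cutoff with values in $[0,1]$, supported in $[-1,1]$ and equal to 1 near 0. Let $\eta_\delta$ be $\chi P_\delta$ normalized to have integral 1, and put $\kappa_\delta(z)=-z\eta_\delta'(z)$. Then
$$\int\kappa_\delta=1,\qquad|\kappa_\delta|\le2\eta_\delta+C\delta,\qquad\eta_\delta+|\kappa_\delta|\le CP_\delta.\tag{12}$$
Let $\Theta_\delta$ be the distribution function of $\eta_\delta$, and let $\mu_t$ be the law of $Y_t$. For $t\in[s,T]$ put
$$F(t,x)=E\,\Theta_\delta(x-Y_t),\qquad b_\delta(t,\cdot)=b(t,\cdot)*\eta_\delta.$$
Thus $F_x=\eta_\delta*\mu_t\ge0$. By Itô's formula for $Y$,
$$-\partial_tF=\tfrac12aF_{xx}+b_\delta F_x+e_\delta,$$
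where, omitting $t$,
$$e_\delta(x)=\int\Big[\frac{a(w)-a(x)}{2(w-x)}\,\kappa_\delta(x-w)-\big(\hat b(w)+b_\delta(x)\big)\eta_\delta(x-w)\Big]\mu_t(dw).$$
The first term in the bracket is read as 0 when $w=x$. Define $\theta_\delta=e_\delta/(1+F_x)$, which is Borel and continuous in $x$. We check that $\theta_\delta\rightsquigarrow0$ as $\delta\to0$.

*Local boundedness.* By (L) and (12), $|e_\delta|\le C(1+F_x)$ on compact sets.

*Convergence a.e.* Let $\nu$ be a signed Radon measure whose absolutely continuous part has density $f$. For a.e. $x$, the total variation of $\nu-f(x)\,dw$ on $[x-r,x+r]$ is $o(r)$. By (12), both $\eta_\delta*\nu(x)$ and $\kappa_\delta*\nu(x)$ then tend to $f(x)$.

Apply this to $\mu_t$ and $\hat b\mu_t$. For a.e. $x$, the function $a$ is differentiable at $x$ and $P_\delta*\mu_t(x)$ is bounded in $\delta$. At such $x$, the difference quotient in $e_\delta$ may be replaced by $a'(x)$ with error $o(1)$. If $m$ is the density of the absolutely continuous part of $\mu_t$, we get
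$$e_\delta(x)\to\big(\tfrac12a'(x)-\hat b(x)-b(x)\big)m(x)=0\qquad\text{for a.e. }x.$$

*Convergence at the zeros of $a$.* Let $a(t,x)=0$, $x_\delta\to x$ and $\epsilon>0$. By (A) and (Z), there is an interval around $x$ on which $|a'|\le\epsilon$ and $|b-b(x)|\le\epsilon$. Also $b_\delta(x_\delta)\to b(x)$. By (12), for small $\delta$ this interval contributes at most $C\epsilon(1+F_x(t,x_\delta))$ to $|e_\delta(x_\delta)|$. Its complement contributes $O(\delta)$. Hence $\theta_\delta(t,x_\delta)\to0$.

Now fix $R>|x_0|$. Let $\zeta$ be continuous and compactly supported, with $\zeta=1$ on $[-R,R]$. The drift $\beta_\delta=b_\delta+\zeta\theta_\delta$ is continuous in $x$, has linear growth uniformly in $\delta$, and satisfies $\beta_\delta\rightsquigarrow b$. Let $X^\delta$ be an $(a,\beta_\delta)$-diffusion from $(s,x_0)$. For $|x|\le R$,
$$\partial_tF+\tfrac12aF_{xx}+\beta_\delta F_x=-e_\delta+\theta_\delta F_x=-\theta_\delta.$$
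Itô's formula applies to $F$, since $F$ is absolutely continuous in $t$, and $\partial_tF$ and its $x$-derivatives are locally bounded. Stopping at the exit from $(-R,R)$ and using $0\le F\le1$, we obtain
$$\big|F(s,x_0)-E\,\Theta_\delta(X^\delta_T-y)\big|\le P\Big(\sup_{[s,T]}|X^\delta|\ge R\Big)+E\int_s^T|\zeta\theta_\delta|(t,X^\delta_t)\,dt.$$
By Lemma 6 and uniqueness in law, $X^\delta\to X$ in law and the last term tends to zero. Since $P(X_T=y)=0$, we have $E\Theta_\delta(X_T^\delta-y)\to P(X_T>y)$. Since $\eta_\delta$ is even, $F(s,x_0)\to P(Y_s<x_0)+\frac12P(Y_s=x_0)$. The two limits differ by at most $P(\sup_{[s,T]}|X|\ge R)$. Let $R\to\infty$. ∎

**Proof of Theorem 2(a).** Let $D$ be a countable dense set of points from which (1) is pathwise unique. For $(s,x)\in D$, let $\xi^{s,x}(W)$ be the strong solution. The set
$$E_T=\{y:\ P(\xi^{s,x}_T=y)>0\text{ for some }(s,x)\in D\text{ with }s<T\}$$
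is countable. Let $y\notin E_T$, and let $(Y,W)$ be any solution of (2) from $(T,y)$, on any probability space. Fix $(s,x)\in D$ with $s<T$, and put $X=\xi^{s,x}(W)$.

For a step function $k:[s,T]\to H$, let
$$\mathcal E(k)=\exp\Big(\int_s^T\langle k,dW\rangle-\tfrac12\int_s^T\|k\|^2dt\Big),\qquad b^k=b+\langle\sigma,k\rangle.$$
As before, $b^k$ satisfies (A). Under $\mathcal E(k)P$, the process $X$ is an $(a,b^k)$-diffusion, and $X_T$ has no atom at $y$. Under the same measure, $Y$ is a backward $(a,\frac12a'-b^k)$-diffusion.

The $(a,b^k)$-diffusion from $(s,x)$ is unique in law. Indeed, represent it as a solution with drift $b^k$ and noise $W'$. It then solves (1) with the noise $W'+\int k$, which is a Wiener process under an equivalent measure. So it equals $\xi^{s,x}(W'+\int k)$.

Put $V=1\{Y_s<x\}+\frac121\{Y_s=x\}$. Proposition 10, applied with drift $b^k$, gives
$$E[\mathcal E(k)V]=E[\mathcal E(k)1\{X_T>y\}].$$
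The variables $\mathcal E(k)$ are total in the $L^2$ space of the increments of $W$ in $[s,T]$. So the conditional expectation of $V$ given these increments is $1\{X_T>y\}$. Since $0\le V\le1$, this forces $V=1\{X_T>y\}$ a.s.

Thus, almost surely, the set $\{(s,x)\in D:s<T,\ Y_s<x\}$ is a function of $W$ that does not depend on the solution $Y$. Since $D$ is dense, this set determines the continuous path $Y$.

**Proof of (b).** Let $y'\notin E_T$. By Theorem 1, part (a) and the Yamada–Watanabe theorem, $Y^+_{T,\cdot}(y')=Y^-_{T,\cdot}(y')$ is the unique strong solution from $(T,y')$.

For any $y$, choose $y'_n\uparrow y$ and $y_n\downarrow y$, strictly and outside $E_T$. By one-sided continuity, the solutions from these points converge to $Y^-_{T,\cdot}(y)$ and $Y^+_{T,\cdot}(y)$ respectively. The limits are therefore adapted functionals of $W$, and they solve (2) by Theorem 1. By the switching argument, every solution from $y$ stays between the solutions from $y_n'$ and $y_n$. Let $n\to\infty$.

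Pathwise uniqueness is thus equivalent to $Y^-_{T,\cdot}(y)=Y^+_{T,\cdot}(y)$ a.s. The difference $Y^+_{T,s}(y)-Y^-_{T,s}(y)$ is the length of the interval $\{x:X_{s,T}(x)=y\}$, which gives the stated criterion.

**Proof of (c).** Choose a countable dense set $D'$ of points $(t,y)$ with $y\notin E_t$. The lines of any backward flow for (2) started from $D'$ agree almost surely with those of $Y^+$.

These lines are dense at every time $s$. Indeed, given an open interval $J$, take forward skeleton lines with $\ell_s<\ell'_s$ in $J$. Choose $(t,y)\in D'$ with $t>s$ and $\ell_t<y<\ell'_t$. Then $Y^+_{t,s}(y)\in J$ by Lemma 8. By the backward form of (5), these lines determine any right-continuous backward flow that contains them. ∎

## 7. Examples and sharpness

**Discontinuous coefficients and weak flows.** When $a=1$ and $b=0$, uniqueness in law is automatic. Proposition 3 and Theorem 1 then apply to the coalescing flow of Tanaka's equation $dX=\operatorname{sgn}(X)\,dW$, with $\operatorname{sgn}0=1$, which is not a function of $W$ [Wa]. They also apply to the flow of $dX=1_{\{X>0\}}dW^++1_{\{X\le0\}}dW^-$ from [LR]. In both cases the dual solves the same equation in reversed time, with $\sigma$ replaced by $-\sigma$.

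**The exceptional set in Theorem 2 can be nonempty.** Take $H=\mathbb R$, $\sigma(x)=|x|^{3/4}$ and $b=0$. All the hypotheses of [Yu] hold except the Osgood condition on $\hat b(x)=\frac34\operatorname{sgn}(x)|x|^{1/2}$. One $(a,\hat b)$-diffusion from 0 is identically zero. By Itô's formula, another is $(R/4)^4$, where $R$ is a four-dimensional Bessel process from 0. So, without that Osgood condition, "unique solution" must be replaced by "maximal solution".

**Condition (Z) cannot be dropped from Theorem 2.** Take $H=L^2(\mathbb R)$, $\sigma(x)=2\cdot1_{[0,x_+]}$ and $b=1$. Then $a=4x_+$, conditions (A) and (L) hold, and (1) is pathwise unique by the Yamada–Watanabe criterion. Here $\hat b=1$ on $(0,\infty)$ and $\hat b=-1$ on $(-\infty,0]$.

From every $y\ge0$ there are two different $(a,\hat b)$-diffusions. One is the squared Bessel process of dimension 1, which spends zero time at 0. The other follows that process until it hits 0, and then decreases at unit speed. Uniqueness thus fails on a half-line, although Theorem 1 still applies.

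**Continuity of $b$ at the zeros of $a$ cannot be dropped from Theorem 1.** Take $\sigma=0$, with $b=1$ on $[0,\infty)$ and $b=-1$ on $(-\infty,0)$. Then $X_{s,t}(x)=x+b(x)(t-s)$ is a flow. Its dual lines from 0 are identically zero. They do not solve (2), because $\hat b(0)=-1$.
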